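\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\de}{\mathrm{DE}}
\newcommand{\si}{\mathrm{SI}}
\newcommand{\inn}{\mathrm{IN}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}[1]{\mathbf{#1}}

\begin{document}
\title{\Large Blind Interference Alignment for MapReduce: Exploiting Antenna Modes Beyond the Computation Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degrees of freedom (DoF) of the Shuffle phase of MapReduce over a $K$ user full-duplex wireless network. Each file is stored at $r$ users, the transmitters have no channel knowledge, and each receiver has a reconfigurable antenna with $M$ modes. Lu and Jafar found the sum-DoF for $M\le r$ and left the regime $M>r$ open. For $M\ge r$ we achieve the sum-DoF value $Kr\bar M(\bar M+1)/(K\bar M+r(\bar M^2-1))$, where $\bar M=\min(M,K-1)$. We prove that this value is information theoretically optimal whenever $r=1$ or $M\ge K-1$. In particular, the four user example posed by Lu and Jafar has exactly $24/11$ DoF. For all $M\ge r$, the value is optimal among linear codes, and also among nonlinear codes whose transmitters encode disjoint parts of the messages. For unrestricted codes in the remaining range, a new converse leaves a gap of less than a factor $1+1/r$. The scheme has two stages: an antenna switching pattern that delivers an arbitrary projection of the transmitted signals to each receiver in all of its modes, and a precoder built from the boundary map of a simplex.
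\end{abstract}

\section{Introduction}
In the Shuffle phase of MapReduce \cite{DG}, users exchange intermediate values computed from files that are stored in several places. The replication gives every user side-information. On a noiseless shared link, coded multicasting turns this side-information into a gain equal to the computation load $r$, the number of users that store each file \cite{LMYA}. Wireless networks allow further gains through zero-forcing and interference alignment \cite{LCW,BWW,BW}, but these schemes need accurate channel state information at the transmitters (CSIT). Blind interference alignment (BIA) \cite{Jafar,GWJ} removes that need by having each receiver switch its antenna among $M$ modes in a pattern fixed in advance.

Lu and Jafar \cite{LJ} combined BIA with the side-information of MapReduce. To state their result, let
\begin{align}
U(M)\triangleq\frac{K(r+1)M}{(M-1)(r+1)+K}.
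\end{align}
They proved \cite[Theorem 2 and Corollary 2]{LJ} that the sum-DoF $d_\Sigma^*$ of the $K$ user network satisfies
\begin{align}
d_\Sigma^*=U(M)\quad\text{if } M\le r,\qquad\qquad U(r)\le d_\Sigma^*\le U(M)\quad\text{if } M>r.\label{eq:LJ}
\end{align}
Their scheme aligns the signals of $r+1$ users at a time, so it has no use for more than $r$ modes. Its DoF never exceed $r(r+1)$, while the upper bound can grow linearly with $K$. They posed the regime $M>r$ as an open problem, and we know of no later improvement to either bound. This regime is the subject of the present paper.

\subsection{A Motivating Example}
Let $K=4$ and $r=1$, so that each user $j$ has a symbol $u_{jk}$ for each other user $k$. Suppose first that $M=3$. Assign one signal coordinate to each receiver, and let Transmitter $j$ place $u_{jk}$ in coordinate $k$. Receiver $k$ can decode if it observes coordinate $k$ in all three modes. The other three coordinates are interference, and BIA aims to confine them to one mode each. This would cost $3+3=6$ channel uses for $12$ symbols.

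However, Transmitter $j$ has not yet used coordinate $j$. Whatever it puts there is harmless, because Receiver $j$ can subtract it. Let it put $-\sum_{k\ne j}u_{jk}$ there. The four coordinates of every transmitter now sum to zero, so three of them determine the fourth. A receiver then needs only $5$ observations: three coordinates in one mode, and its own coordinate in two more modes. We will show that a single switching schedule meets this count at all receivers at once, although their desired coordinates are linearly dependent. The resulting $12/5$ DoF are optimal.

The case $M=2$ is the concrete open example of \cite{LJ}, where it appears as the $(K=4,G=2,M=2)$ unicast with side-information setting. For it, \eqref{eq:LJ} gives $2\le d_\Sigma^*\le 8/3$. Applying the same idea to each triple of users yields $24/11$, which is again optimal.

\subsection{Overview of Contribution}
Our results are Theorems \ref{thm:main} and \ref{thm:classes}. Their proofs have three parts.
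\begin{itemize}
\item {\bf Stage 1: Switching for arbitrary projections.} We give a schedule that lets each receiver observe a prescribed projection of the transmitted signals in all $M$ modes, while paying for the rest of the signal space only once. It is a variant of the two-phase supersymbol of Gou, Wang and Jafar \cite{GWJ}. In \cite{GWJ,LJ} the projections select blocks from a common list. Here they may have any linear dependencies.
\item {\bf Stage 2: Simplicial precoding.} Within each cluster of $M+1$ users, the coded multicast symbols of \cite{LMYA} are sent along the boundaries of the $r$-dimensional faces of a simplex. The relations among these boundaries save signal dimensions. The boundary map is classical, and related dependencies among subset-indexed symbols save transmissions in coded caching \cite{YMA}.
\item {\bf Converse.} The general upper bound combines the statistical equivalence argument of \cite{LJ} with the entropy recursion of \cite{LMYA}. The sharp bounds for the two classes of codes use a fictitious receiver with $M+1$ antennas. The extra antenna can null any one transmitter, and we show that it forces this receiver to resolve a fraction $1/r$ of all the data.
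\end{itemize}
One case is not settled. When $2\le r<M\le K-2$, our matching converses do not cover codes that are both nonlinear and cooperative, and for those codes we prove only a bound with a gap.

Section \ref{sec:model} gives the model and the results. Sections \ref{sec:switch} and \ref{sec:simplex} present the two stages of the scheme, and Section \ref{sec:conclusion} concludes. The converse proofs are in the Appendix.

{\it Notation:} We write $[K]=\{1,\ldots,K\}$, and $\binom{a}{b}=0$ if $b>a$. Standard basis vectors are denoted by $\bb e$ with a subscript, $\rk$ is the rank, and $\|\cdot\|$ is the operator norm. In set operations we write $k$ for $\{k\}$. A \emph{Gaussian matrix} has i.i.d.\ $\mathcal{CN}(0,1)$ entries. For a square Gaussian matrix $\bb H$, both $\log(1+\|\bb H\|)$ and $\log(1+\|\bb H^{-1}\|)$ have finite mean.

\section{MapReduce with Many Antenna Modes}\label{sec:model}
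\subsection{Problem Formulation}
We use the $(K,r,M)$ MapReduce model of \cite{LJ}, with $1\le r\le K-1$. For every $r$-subset $\cT\subset[K]$ and every $k\notin\cT$, there is a message $W_{\cT,k}$ that is known to the users in $\cT$, its \emph{holders}, and is desired by user $k$. The
\begin{align}
n=K\binom{K-1}{r}=(r+1)\binom{K}{r+1}
\end{align}
messages are independent and uniform, with a common rate $R$. For user $k$ they split into the side-information $\si_k$ (the messages it holds), the desired messages $\de_k$, and the remaining messages $\inn_k$. Each message lies outside $\inn_k$ for exactly $r+1$ users $k$.

A code spans $\sT$ channel uses. Transmitter $j$ (Tx-$j$) sends symbols $x_j(t)$ that are functions of $\si_j$ alone, with $E|x_j(t)|^2\le P$. With $\bb x(t)=[x_1(t),\ldots,x_K(t)]^\top$, Receiver $k$ (Rx-$k$) observes
\begin{align}
y_k(t)=\bb h_k^{[m_k(t)]}(t)\,\bb x(t)+z_k(t).
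\end{align}
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and the switching pattern $m_k(t)\in[M]$ is a fixed part of the code. The row vectors $\bb h_k^{[m]}(t)\in\mathbb C^{1\times K}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. They stay constant over blocks of $\sT_c$ channel uses and are independent across receivers, modes and blocks. Rx-$k$ decodes $\de_k$ from its observations, its own channel vectors and $\si_k$.

The sum-DoF $d_\Sigma^*$ is the supremum of $\limsup_{P\to\infty}nR(P)/\log P$ over rates $R(P)$ that are achievable with vanishing error probability. As in \cite{LJ}, the coherence time is assumed to be long. Formally, we also take the supremum over $\sT_c$. Our converses hold for every $\sT_c$. Our scheme works whenever $\sT_c$ is a multiple of its length, and hence also as $\sT_c\to\infty$.

We also consider two classes of codes.
\begin{itemize}
\item A \emph{linear code} represents each message by $d_0$ complex symbols, collected in $\bb w\in\mathbb C^{nd_0}$. Tx-$j$ sends $\bb V_j\bb w\in\mathbb C^{\sT}$, where $\bb V_j$ is a constant matrix whose nonzero columns belong to $\si_j$. For almost all channel realizations, the noiseless observations and the side-information of each receiver must determine its desired symbols. The sum-DoF of the code is $nd_0/\sT$. The code may span many coherence blocks, and a symbol may be sent by all of its holders. This is the usual notion of linear DoF in BIA; see, e.g., \cite{YSL}.
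\item A \emph{non-cooperative code} splits each $W_{\cT,k}$ into independent parts $W_{\cT,k}^j$, $j\in\cT$, of arbitrary sizes. The codeword of Tx-$j$ is any function, linear or not, of the parts with superscript $j$. Every holder still knows all the parts when decoding. Bi and Wigger \cite{BW} study this class, with equal parts, under perfect CSIT.
\end{itemize}
The scheme of \cite{LJ} belongs to both classes. When $r=1$, every code is non-cooperative.

\subsection{Result: Sum-DoF for $M\ge r$}
Let $\bar M=\min(M,K-1)$, and define $D$ and $\bar D$ by
\begin{align}
\frac1D&=\frac{\bar M-1}{K\bar M}+\frac{1}{r(\bar M+1)},\label{eq:D}\\
\frac1{\bar D}&=\frac{\bar M-1}{K\bar M}+\frac{1}{(r+1)\bar M}\left(1+\frac{\binom{\bar M}{r+1}}{r\binom{K}{r+1}}\right).\label{eq:Dbar}
\end{align}

\begin{theorem}\label{thm:main}
For the $(K,r,M)$ MapReduce network with $M\ge r$,
\begin{align}
D=\frac{Kr\bar M(\bar M+1)}{K\bar M+r(\bar M^2-1)}\ \le\ d_\Sigma^*\ \le\ \bar D.
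\end{align}
Moreover, $d_\Sigma^*=D$ if $r=1$ or $M\ge K-1$. That is,
\begin{align}
d_\Sigma^*&=\frac{KM(M+1)}{KM+M^2-1}&&\text{if } r=1,\ M\le K-1,\\
d_\Sigma^*&=\frac{Kr(K-1)}{(K-2)r+K-1}&&\text{if } M\ge K-1.\label{eq:many}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:classes}
For every $K$, $r$ and $M\ge r$, the largest sum-DoF of linear codes and the largest sum-DoF of non-cooperative codes both equal $D$.
\end{theorem}

Achievability is proved in Section \ref{sec:ach}, and the converses are proved in the Appendix. Together with \eqref{eq:LJ}, Theorem \ref{thm:classes} determines the linear DoF of every MapReduce network.

\begin{corollary}
For all $(K,r,M)$, the linear sum-DoF equal
\begin{align}
\left(\frac{\bar M-1}{K\bar M}+\frac{1}{r\bar M+\min(r,\bar M)}\right)^{-1}.
\end{align}
\end{corollary}

\begin{remark}
Let $M>r$, and compare with \eqref{eq:LJ}. We have
\begin{align}
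\frac1{U(r)}-\frac1D=\frac{\bar M-r}{r}\left(\frac1{(r+1)(\bar M+1)}-\frac1{K\bar M}\right),
\end{align}
so the new lower bound is strictly larger whenever $K\ge r+3$. For $K\le r+2$ the two lower bounds agree, and Theorem \ref{thm:main} shows that they are optimal. Since $1/U(M)=\frac{M-1}{KM}+\frac1{(r+1)M}$, the new upper bound is strictly smaller whenever $K\ge r+2$. Finally,
\begin{align}
\frac{\bar D}{D}\le\frac{(r+1)\bar M}{r(\bar M+1)}<1+\frac1r,
\end{align}
whereas the ratio of the bounds in \eqref{eq:LJ} is unbounded. Table \ref{tab} lists some values.
\end{remark}

\begin{table}[h]
\centering
\caption{Sum-DoF for some settings with $M>r$}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$(K,r,M)$ & Bounds of \cite{LJ} & All codes (Theorem \ref{thm:main}) & Linear codes (Theorem \ref{thm:classes})\\\hline
$(4,1,2)$ & $[2,\ 8/3]$ & $24/11$ & $24/11$\\
$(4,1,3)$ & $[2,\ 3]$ & $12/5$ & $12/5$\\
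$(4,2,3)$ & $[24/7,\ 18/5]$ & $24/7$ & $24/7$\\
$(5,2,3)$ & $[15/4,\ 45/11]$ & $[120/31,\ 4]$ & $120/31$\\
$(10,2,9)$ & $[60/13,\ 135/17]$ & $36/5$ & $36/5$
\end{tabular}
\end{table}

\begin{remark}
The value \eqref{eq:many} has appeared before as an upper bound in models with perfect CSIT and conventional antennas. For $r=1$ it is $K(K-1)/(2K-3)$, the bound of Cadambe and Jafar \cite{CJ} for the $K$ user full-duplex network. For general $r$ it is the bound of Bi and Wigger \cite[Theorem 2]{BW} for non-cooperative codes. Those channel models differ from ours, and we do not use these bounds. Bi and Wigger also show that cooperation can beat \eqref{eq:many} when CSIT is available. In the blind setting it cannot.
\end{remark}

\section{Switching for Arbitrary Projections}\label{sec:switch}
\subsection{Result: A Switching Lemma}
Suppose that each Tx-$j$ has prepared a vector $\bb x_j\in\mathbb C^L$. Call $\bb X=[\bb x_1,\ldots,\bb x_K]\in\mathbb C^{L\times K}$ an \emph{instance}. Suppose also that each Rx-$k$ is assigned a constant matrix $\bb Z_k\in\mathbb C^{\zeta\times L}$. No relation among these matrices is assumed.

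\begin{lemma}\label{lem:switch}
Using $M^K\big(L+(M-1)\zeta\big)$ channel uses of one coherence block, $M^K$ instances can be sent so that every Rx-$k$ obtains
\begin{align}
\bb Z_k\bb X\big(\bb h_k^{[m]}\big)^\top,\qquad m\in[M],
\end{align}
for every instance $\bb X$. Each transmitter sends fixed linear combinations of its own vectors, and the observations have additive Gaussian noise whose variance depends only on $\bb Z_1,\ldots,\bb Z_K$.
\end{lemma}

\begin{proof}
Identify the modes with $\mathbb Z_M$, and label the instances as $\bb X[\bb m]$, where $\bb m=(m_1,\ldots,m_K)\in\mathbb Z_M^K$. We omit the noise.

\emph{Phase 1.} For each $\bb m$, use $L$ slots in which Tx-$j$ sends $\bb x_j[\bb m]$ and Rx-$k$ uses mode $m_k$. Rx-$k$ obtains $\bb X[\bb m](\bb h_k^{[m_k]})^\top$.

\emph{Phase 2.} For each $\bb m$ and each $s\in\{1,\ldots,M-1\}$, use $\zeta$ slots in which Tx-$j$ sends
\begin{align}
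\sum_{i\in[K]}\bb Z_i\,\bb x_j[\bb m+s\bb e_i],
\end{align}
and Rx-$k$ again uses mode $m_k$. Rx-$k$ obtains
\begin{align}
\sum_{i\in[K]}\bb Z_i\,\bb X[\bb m+s\bb e_i]\big(\bb h_k^{[m_k]}\big)^\top.\label{eq:phase2}
\end{align}
For $i\ne k$, the $k$th entry of the label $\bb m+s\bb e_i$ is $m_k$. Rx-$k$ therefore saw that instance in the same mode in Phase 1, and it can subtract the $i$th term of \eqref{eq:phase2}. Only the term $i=k$ remains.

Now fix a label $\bb a$. Phase 1 gives $\bb Z_k\bb X[\bb a](\bb h_k^{[m]})^\top$ for $m=a_k$. The Phase 2 slots with $\bb m=\bb a-s\bb e_k$ give it for $m=a_k-s$. This covers all $M$ modes. All the processing uses constant matrices, which proves the claim about the noise.
\end{proof}

\subsection{Example 1: The $(K=4,r=1,M=2)$ Setting}
For the triple $\{1,2,3\}$, let
\begin{align}
[\bb x_1,\bb x_2,\bb x_3]=\begin{bmatrix}
-u_{12}-u_{13}&u_{21}&u_{31}\\
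u_{12}&-u_{21}-u_{23}&u_{32}\\
u_{13}&u_{23}&-u_{31}-u_{32}
\end{bmatrix},\qquad \bb x_4=\bb 0.
\end{align}
The rows sum to zero, so we keep only the first two. Rx-$1$, Rx-$2$ and Rx-$3$ use the projections $[1,0]$, $[0,1]$ and $[-1,-1]$, which return their own rows. Given its row in both modes, each receiver subtracts its own signal and solves two equations for two desired symbols.

Stacking the four triples gives an instance with $24$ symbols and $L=8$. Each receiver lies in three triples, so $\zeta=3$. By Lemma \ref{lem:switch}, an instance costs $8+3=11$ channel uses, and we achieve $24/11$ DoF.

\section{From Projections to MapReduce via Simplicial Precoding}\label{sec:simplex}
A receiver may leave modes unused, so throughout this section we assume $r\le M\le K-1$.

\subsection{Precoding within a Cluster}
A \emph{cluster} is a set $\cB$ of $M+1$ users, and a \emph{group} is a set $\cS$ of $r+1$ users.

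\begin{lemma}\label{lem:simplex}
For each cluster $\cB$ there are vectors $\bb v_\cS\in\mathbb C^{\binom Mr}$, indexed by the groups $\cS\subseteq\cB$, and matrices $\bb Z_{k,\cB}$ with $\binom{M-1}{r-1}$ rows, indexed by $k\in\cB$, such that
\begin{enumerate}
\item $\bb Z_{k,\cB}\bb v_\cS=\bb 0$ whenever $k\notin\cS$;
\item for each $j\in\cB\setminus k$, the vectors $\bb Z_{k,\cB}\bb v_\cS$ with $\{j,k\}\subseteq\cS$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Start in the space whose coordinates are indexed by the $r$-subsets of $\cB$. For $\cS=\{s_0<\cdots<s_r\}$, let
\begin{align}
\bb v_\cS=\sum_{i=0}^r(-1)^i\bb e_{\cS\setminus s_i}.
\end{align}
For any $\cU=\{u_0<\cdots<u_{r+1}\}\subseteq\cB$ we have
\begin{align}
\sum_{i=0}^{r+1}(-1)^i\bb v_{\cU\setminus u_i}=\bb 0,\label{eq:dd}
\end{align}
because each $r$-subset of $\cU$ occurs twice, with opposite signs.

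For $\cB'\subseteq\cB$, let $\cV(\cB')$ be the span of the $\bb v_\cS$ with $\cS\subseteq\cB'$. We claim that for any $j\in\cB'$, the vectors $\bb v_\cS$ with $j\in\cS\subseteq\cB'$ form a basis of $\cV(\cB')$. They are independent, since $\bb v_\cS$ is the only one of them with a nonzero entry in coordinate $\cS\setminus j$. They span, since for $j\notin\cS$ the identity \eqref{eq:dd} with $\cU=\cS\cup j$ expresses $\bb v_\cS$ in terms of them.

It follows that $\dim\cV(\cB)=\binom Mr$ and $\dim\cV(\cB\setminus k)=\binom{M-1}r$. Identify $\cV(\cB)$ with $\mathbb C^{\binom Mr}$, and let $\bb Z_{k,\cB}$ represent the quotient map onto $\cV(\cB)/\cV(\cB\setminus k)$. This quotient has dimension $\binom{M-1}{r-1}$, and the first property is immediate. For the second, take the basis of $\cV(\cB)$ associated with $j$. Its members with $k\notin\cS$ form a basis of $\cV(\cB\setminus k)$, so its other members are independent in the quotient.
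\end{proof}

\subsection{Example 2: The $(K=5,r=2,M=3)$ Setting}
In the cluster $\{1,2,3,4\}$, the four vectors span a space of dimension $3$, with the single relation $\bb v_{123}-\bb v_{124}+\bb v_{134}-\bb v_{234}=\bb 0$. Along $\bb v_\cS$, each member of $\cS$ sends the sum of two symbols, one for each of the other two members. Rx-$1$ projects out $\bb v_{234}$ and keeps two dimensions. With three modes it separates Tx-$2$, Tx-$3$ and Tx-$4$. From Tx-$2$, for instance, it then recovers the two sums sent along $\bb v_{123}$ and $\bb v_{124}$, and in each sum it knows the undesired symbol. The five clusters carry $120$ symbols with $L=15$ and $\zeta=8$. This gives $120/(15+2\cdot8)=120/31$ DoF.

\subsection{Theorems \ref{thm:main} and \ref{thm:classes}: Proof of Achievability}\label{sec:ach}
\emph{Encoding.} For each cluster $\cB$, group $\cS\subseteq\cB$ and distinct $j,k\in\cS$, let $u_{\cB,\cS,j,k}$ be a new symbol of the message $W_{\cS\setminus k,k}$, to be sent by Tx-$j$ alone. Tx-$j$ forms
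\begin{align}
c_{\cB,\cS,j}=\sum_{k\in\cS\setminus j}u_{\cB,\cS,j,k},\qquad
\bb x_{j,\cB}=\sum_{\cS:\,j\in\cS\subseteq\cB}\bb v_\cS\,c_{\cB,\cS,j},
\end{align}
with $\bb x_{j,\cB}=\bb 0$ if $j\notin\cB$. Let $\bb x_j$ stack these vectors over all clusters. Let $\bb Z_k$ apply $\bb Z_{k,\cB}$ to the block of each cluster $\cB$ that contains $k$, and discard the other blocks. Then
\begin{align}
L=\binom K{M+1}\binom Mr,\qquad \zeta=\binom{K-1}M\binom{M-1}{r-1}=\frac{r(M+1)}{KM}L.
\end{align}
We send $M^K$ such instances, with separate symbols, by Lemma \ref{lem:switch}.

\emph{Decoding.} Fix an instance and a cluster $\cB\ni k$. Rx-$k$ knows $\bb x_{k,\cB}$. After subtracting it, Rx-$k$ has
\begin{align}
\sum_{j\in\cB\setminus k}h_{kj}^{[m]}\,\bb Z_{k,\cB}\bb x_{j,\cB},\qquad m\in[M].
\end{align}
The coefficients $h_{kj}^{[m]}$ form an $M\times M$ Gaussian matrix $\bb H$, which is invertible almost surely. Hence Rx-$k$ obtains $\bb Z_{k,\cB}\bb x_{j,\cB}$ for every $j\in\cB\setminus k$. By Lemma \ref{lem:simplex}, this determines $c_{\cB,\cS,j}$ for every group $\cS\subseteq\cB$ that contains $j$ and $k$. Each term of this sum other than $u_{\cB,\cS,j,k}$ belongs to a message $W_{\cS\setminus l,l}$ with $l\ne k$, which user $k$ holds. So Rx-$k$ recovers all of its desired symbols.

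\emph{Rate.} All precoding coefficients are constants. The symbols can therefore have power $\gamma P$, for a constant $\gamma>0$. Each symbol is recovered with Gaussian noise of variance at most $\gamma'(1+\|\bb H^{-1}\|^2)$, for a constant $\gamma'$. We let each symbol position carry its own submessage, coded across coherence blocks, at a rate of at least
\begin{align}
E\log\left(1+\frac{\gamma P}{\gamma'(1+\|\bb H^{-1}\|^2)}\right)=\log P-O(1).
\end{align}
Every message has $r\binom{K-r-1}{M-r}$ symbols per instance, so the rates are equal. The total number of symbols per instance is
\begin{align}
\binom K{M+1}\binom{M+1}{r+1}(r+1)r=r(M+1)L.
\end{align}
The reciprocal of the achieved sum-DoF is thus
\begin{align}
\frac{L+(M-1)\zeta}{r(M+1)L}=\frac1{r(M+1)}+\frac{M-1}{KM}=\frac1D.
\end{align}
The scheme is both linear and non-cooperative. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}
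For $K\ge r+3$, antenna modes beyond the computation load increase the DoF of blind wireless MapReduce. Together with \cite{LJ}, our results give the linear DoF for all parameters, and the information theoretic DoF except when $2\le r<M\le K-2$. In that range, any code that beats $D$ must be both nonlinear and cooperative. Our linear converse relies on the semicontinuity of rank and on the degrees of a determinant. We have no entropic substitute for these two steps when the transmitted signals are dependent. Another open question is how far the coherence time can be reduced, since the schedule of Lemma \ref{lem:switch} uses $M^K$ instances.

\appendices
\section{Converse Proofs for Theorem \ref{thm:main} and Theorem \ref{thm:classes}}
Let $\bb G_N=(\bb G_N(t))_t$ be the channel of a fictitious receiver with $N$ conventional antennas. In each coherence block it is an independent $N\times K$ Gaussian matrix. Matrix operations on such sequences are applied separately at each time.

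For $\bb G=\bb G_{N+1}$ and $k\in[K]$, let $\bb Q_k$ be an $N\times(N+1)$ matrix with orthonormal rows that annihilates column $k$ of $\bb G$, chosen as a function of that column alone. By unitary invariance, $\bb Q_k\bb G$ is distributed as $\bb G_N$ with column $k$ set to zero, and $\bb Q_k$ maps white noise to white noise.

\subsection{Preliminaries}
Fix a code with length $\sT$, rate $R$, power $P\ge1$ and error probability $P_e$. We write $\alpha\lesssim\beta$ if $\alpha\le\beta+c\sT(1+RP_e)$, where $c$ depends only on $(K,r,M)$. This error term disappears when we divide by $\sT\log P$ and let first $\sT$ and then $P$ tend to infinity.

Let $\cA$ denote a set of messages, or a set of parts in the case of a non-cooperative code, and let $\cA^c$ be its complement. Let $\cG$ collect all actual and fictitious channel coefficients. It is independent of the messages and the noise. For a sequence $\bb A$ of matrices with $K$ columns, determined by $\cG$, define
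\begin{align}
J(\bb A;\cA)=I(\cA;\bb A\bb x+\bb z\mid\cA^c,\cG)=h(\bb A\bb x+\bb z\mid\cA^c,\cG)-h(\bb z).\label{eq:J}
\end{align}
Here $\bb z$ is fresh white noise, and all $\sT$ channel uses are included. Put $F_N(\cA)=J(\bb G_N;\cA)$.

\begin{lemma}\label{lem:J}
The function $J$ has the following properties.
\begin{enumerate}
\item[(i)] If $\cA'\subseteq\cA$, then
\[
J(\bb A;\cA)-J(\bb A;\cA')=I(\cA\setminus\cA';\bb A\bb x+\bb z\mid\cA^c,\cG),
\]
which lies between $0$ and $H(\cA\setminus\cA')$.
\item[(ii)] $J(\bb A;\cA)$ is at most the sum of its values on the single rows of $\bb A$. If $\bb A$ has $N+1$ rows, then $NJ(\bb A;\cA)$ is at most the sum of its values on the $N+1$ matrices obtained by deleting one row.
\item[(iii)] If the codeword of Tx-$j$ is a function of $\cA^c$, then $J(\bb A;\cA)$ does not depend on column $j$ of $\bb A$.
\item[(iv)] If $\bb C$ is determined by $\cG$, and its dimensions and the means $E\log(1+\|\bb C(t)\|)$ are bounded in terms of $(K,r,M)$, then $J(\bb C\bb A;\cA)\lesssim J(\bb A;\cA)$.
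\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the chain rule. Part (ii) is subadditivity and Han's inequality \cite{Han} for the conditional entropy in \eqref{eq:J}, since $h(\bb z)$ is additive over the rows. Part (iii) follows by subtracting a known signal. For (iv), let $\bb z'$ be independent of $\bb z$. By the chain rule,
\begin{align}
J(\bb C\bb A;\cA)-J(\bb A;\cA)&\le I(\cA;\bb C\bb A\bb x+\bb z'\mid\bb A\bb x+\bb z,\cA^c,\cG)\notag\\
&\le h(\bb z'-\bb C\bb z\mid\cG)-h(\bb z')\notag\\
&=\sum_tE\log\det\big(\bb I+\bb C(t)\bb C(t)^\dagger\big)\lesssim0.\qedhere
\end{align}
\end{proof}

We apply (iv) only to products of Gaussian matrices, inverses of square Gaussian matrices, and matrices of norm at most one. These satisfy its hypothesis. The next lemma adapts the statistical equivalence argument of \cite{LJ}.

\begin{lemma}\label{lem:equiv}
For every $k\in[K]$ and every $\cA$ disjoint from $\si_k$,
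\begin{align}
F_M(\cA)&\gtrsim H(\cA\cap\de_k)+F_M(\cA\setminus\de_k),\label{eq:decode}\\
\sT\log P&\gtrsim H(\de_k)+F_M(\inn_k)/\bar M.\label{eq:cost}
\end{align}
\end{lemma}

\begin{proof}
By reading antenna $m_k(t)$ at time $t$, the receiver with channel $\bb G_M$ obtains a statistical copy of Rx-$k$. Since $\si_k\subseteq\cA^c$, Fano's inequality and Lemma \ref{lem:J}(i) give \eqref{eq:decode}.

Let $\bb h_k$ be the sequence of channel vectors that Rx-$k$ actually uses. The power constraint and the same argument give
\begin{align}
\sT\log P\gtrsim J(\bb h_k;\de_k\cup\inn_k)\gtrsim H(\de_k)+J(\bb h_k;\inn_k).
\end{align}
It remains to show that $F_M(\inn_k)\lesssim\bar MJ(\bb h_k;\inn_k)$. If $M\le K-1$, the $M$ cyclic shifts of the pattern $m_k$ partition the outputs of $\bb G_M$ into $M$ statistical copies of Rx-$k$, and (ii) applies. If $M\ge K$, let $\bb A$ stack $K-1$ independent copies of $\bb h_k$. At each time, its columns other than $k$ form a square Gaussian matrix. Parts (iii), (iv) and (ii) then give $F_M(\inn_k)\lesssim J(\bb A;\inn_k)\le(K-1)J(\bb h_k;\inn_k)$.
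\end{proof}

\subsection{Converse of Theorem \ref{thm:main}}
For $\cU\subseteq[K]$, let $\cW(\cU)$ be the set of messages whose holders and destination all lie in $\cU$. Thus $\cW([K]\setminus k)=\inn_k$. Let $\phi(s)$ be the average of $F_M(\cW(\cU))$ over the sets $\cU$ of size $s$. For $k\in\cU$ and $|\cU|=s$, \eqref{eq:decode} gives
\begin{align}
F_M(\cW(\cU)\setminus\si_k)\gtrsim\binom{s-1}r\sT R+F_M(\cW(\cU\setminus k)).\label{eq:step}
\end{align}
By monotonicity, for every $s\ge 1$,
\begin{align}
\phi(s)\gtrsim\binom{s-1}r\sT R+\phi(s-1).\label{eq:weak}
\end{align}

For $r+1\le s\le\bar M$ we can do better, as in \cite{LMYA}, because $M$ antennas resolve $s$ transmitters. Let $\bb E$ consist of the rows $\bb e_k^\top$, $k\in\cU$. By Lemma \ref{lem:J}(iii) and (iv), for each $\cA\subseteq\cW(\cU)$ we have both $F_M(\cA)\lesssim J(\bb E;\cA)$ and $J(\bb E;\cA)\lesssim F_M(\cA)$. The codeword of Tx-$k$ is a function of $\si_k$, so Lemma \ref{lem:J}(i) gives
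\begin{align}
J(\bb E;\cW(\cU))\ge J(\bb e_k^\top;\cW(\cU))+J(\bb E;\cW(\cU)\setminus\si_k).
\end{align}
Sum over $k\in\cU$. By Lemma \ref{lem:J}(ii), the first terms on the right add up to at least $J(\bb E;\cW(\cU))$. Applying \eqref{eq:step} to the second terms and averaging over $\cU$, we obtain
\begin{align}
\phi(s)\gtrsim\frac s{s-1}\left[\binom{s-1}r\sT R+\phi(s-1)\right].\label{eq:strong}
\end{align}
We have $\phi(r)=0$ and
\begin{align}
\frac s{s-1}\left[\binom{s-1}r+\frac{r+1}r\binom{s-1}{r+1}\right]=\frac{r+1}r\binom s{r+1}.
\end{align}
By induction, $\phi(\bar M)\gtrsim\frac{r+1}r\binom{\bar M}{r+1}\sT R$. Using \eqref{eq:weak} for $\bar M<s\le K-1$ gives
\begin{align}
\phi(K-1)\gtrsim\left[\binom{K-1}{r+1}+\frac1r\binom{\bar M}{r+1}\right]\sT R.
\end{align}
Now average \eqref{eq:cost} over $k$. Since $\binom{K-1}r=n/K$ and $\binom{K-1}{r+1}=n\left(\frac1{r+1}-\frac1K\right)$, the result is $\sT\log P\gtrsim n\sT R/\bar D$. Hence $d_\Sigma^*\le\bar D$.

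If $\bar M=K-1$, then $\binom{\bar M}{r+1}/\binom K{r+1}=(K-r-1)/K$. The last term of \eqref{eq:Dbar} becomes $1/(rK)$, so $\bar D=D$. The case $r=1$ follows from the next subsection, since every code is then non-cooperative. \hfill$\blacksquare$

\subsection{Converse of Theorem \ref{thm:classes}: Non-cooperative Codes}
By the previous subsection we may assume $r\le M\le K-1$. Write $\bb G=\bb G_{M+1}$ and $\bb y=\bb G\bb x+\bb z$.

\emph{Step 1: $M+1$ antennas decode a fraction $1/r$ of the data.}
Given an order $\prec$ on the users, let $\cA$ consist of the parts $W_{\cT,l}^j$ for which $l$ precedes every member of $\cT\setminus j$. This is the acyclic selection of index coding \cite{BBJK}, except that the sender $j$ is left out of the comparison. Under a uniformly random order, each part is selected with probability $1/r$. We may therefore fix an order with
\begin{align}
H(\cA)\ge n\sT R/r.\label{eq:HA}
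\end{align}

The signal $\bb Q_k\bb y$ has the law of an $M$ antenna output from which the contribution of Tx-$k$ has been removed. Together with $\si_k$, it suffices to simulate Rx-$k$, so $H(\de_k\mid\bb Q_k\bb y,\si_k,\cG)\lesssim0$. The parts sent by Tx-$k$ are independent of $\bb Q_k\bb y$, $\cG$ and all other parts taken together. They can therefore be dropped from the conditioning.

Every other part in $\si_k$ has the form $W_{\cT,l}^j$ with $k\in\cT\setminus j$. It either lies in $\cA^c$ or has $l\prec k$. Consequently,
\begin{align}
H(\cA\mid\bb y,\cA^c,\cG)\le\sum_kH\big(\de_k\mid\bb y,\cA^c,(\de_l)_{l\prec k},\cG\big)\lesssim0,
\end{align}
and so $J(\bb G;\cA)\gtrsim H(\cA)$.

\emph{Step 2: Nulling a transmitter loses at most a fraction $1/(M+1)$ on average.}
Let $\cB$ be a set of $M+1$ users, and let $\bb G_\cB$ be the square matrix formed by these columns of $\bb G$. Index the rows of $\bb G_\cB^{-1}$ by $\cB$. For $k\in\cB$, let $\bb C_k$ be $\bb G_\cB^{-1}$ without row $k$. Its rows annihilate column $k$ of $\bb G$, so $\bb C_k=\bb C_k\bb Q_k^\dagger\bb Q_k$. By Lemma \ref{lem:J}(iv), (ii) and (iv) again,
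\begin{align}
MJ(\bb G;\cA)\lesssim MJ(\bb G_\cB^{-1}\bb G;\cA)\le\sum_{k\in\cB}J(\bb C_k\bb G;\cA)\lesssim\sum_{k\in\cB}J(\bb Q_k\bb G;\cA).
\end{align}
Let $\cA_k$ be $\cA$ without the parts sent by Tx-$k$. Those parts do not affect $\bb Q_k\bb y$, so (i) and (iii) give $J(\bb Q_k\bb G;\cA)=F_M(\cA_k)$. Averaging over $\cB$ and using Step 1,
\begin{align}
\sum_{k\in[K]}F_M(\cA_k)\gtrsim\frac{KM}{M+1}H(\cA).
\end{align}

\emph{Step 3: Counting the interference.}
By Lemma \ref{lem:J}(i), $F_M(\cA_k)\le F_M(\inn_k)+H(\cA_k\setminus\inn_k)$. A part $W_{\cT,l}^j\in\cA$ lies in $\cA_k\setminus\inn_k$ exactly when $k\in(\cT\setminus j)\cup l$, that is, for $r$ values of $k$. Hence
\begin{align}
\sum_kF_M(\inn_k)\gtrsim\left(\frac{KM}{M+1}-r\right)H(\cA).
\end{align}
The coefficient is nonnegative because $K\ge M+1$ and $M\ge r$. Summing \eqref{eq:cost} over $k$ and using \eqref{eq:HA}, we obtain
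\begin{align}
K\sT\log P\gtrsim n\sT R\left(1+\frac K{r(M+1)}-\frac1M\right)=\frac{Kn\sT R}D,
\end{align}
which is the required bound. \hfill$\blacksquare$

\subsection{Converse of Theorem \ref{thm:classes}: Linear Codes}
Fix a linear code. We now regard $\de_k$, $\si_k$ and $\inn_k$ as sets of symbols, or equivalently as sets of columns. Let $\bb Y(\bb G)$ be the matrix that maps $\bb w$ to the noiseless output of the channel $\bb G$ over all $\sT$ channel uses. Its entries are linear forms in the channel coefficients of all the coherence blocks.

For a set $\cA$ of columns, let $\rk_N(\cA)$ be the generic rank of these columns of $\bb Y(\bb G_N)$. It is attained almost surely, and no particular channel with $N$ rows gives a larger rank. The linear counterpart of Lemma \ref{lem:equiv} consists of two facts:
\begin{enumerate}
\item[(L1)] Almost surely, if $\bb Y(\bb G_{\bar M})\bb w=\bb 0$ and $\bb w$ vanishes on $\si_k$, then $\bb w$ vanishes on $\de_k$.
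\item[(L2)] $\sT\ge|\de_k|+\rk_{\bar M}(\inn_k)/\bar M$.
\end{enumerate}
For (L1), if $M\le K-1$ the fictitious receiver contains a copy of Rx-$k$. If $M\ge K$, its $K-1$ antennas determine the signals of all transmitters other than Tx-$k$. For (L2), decodability implies that $\sT$ is at least $|\de_k|$ plus the rank of the columns $\inn_k$ at Rx-$k$. That rank is at least $\rk_{\bar M}(\inn_k)/\bar M$, by the same $\bar M$ copies of Rx-$k$ as in Lemma \ref{lem:equiv}. Only (L1) and (L2) are used below, so from now on we write $M$ for $\bar M$.

Let $\bb G=\bb G_{M+1}$, and let $\rho$ be the generic rank of $\bb Y=\bb Y(\bb G)$. Choose a $\rho\times\rho$ minor $\Delta(\bb G)$ that is a nonzero polynomial, and let $\cA$ be its set of columns. Choose one monomial of $\Delta$. Let $a_k$ be its degree in the coefficients of Tx-$k$, that is, in column $k$ of $\bb G$ over all blocks. Since $\Delta$ is homogeneous, and each symbol lies outside exactly $r+1$ of the sets $\inn_k$,
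\begin{align}
\sum_ka_k=\rho,\qquad\sum_k|\cA\cap\inn_k|=(K-r-1)\rho.\label{eq:sums}
\end{align}

\emph{Step 1: $\rho\ge nd_0/r$.}
Write $\bb Y=\sum_j\bb Y_j$, where $\bb Y_j$ is the contribution of Tx-$j$. It is linear in column $j$ of $\bb G$, and it vanishes outside the columns $\si_j$. Let $\bb Y^{(k)}$ be obtained from $\bb Y$ by replacing its columns in $\si_k$ by those of $\bb Y_k$. We make three observations, each for generic $\bb G$.

First, $\rk\bb Y^{(k)}\le\rho$. Indeed, divide column $k$ of $\bb G$ by $\epsilon\ne0$, and multiply the columns $\si_k$ of the resulting output matrix by $\epsilon$. This matrix has rank at most $\rho$, and it tends to $\bb Y^{(k)}$ as $\epsilon\to0$.

Second, every $\bb w$ in the kernel of $\bb Y^{(k)}$ vanishes on $\de_k$. To see this, apply $\bb Q_k$ at each time. This annihilates the columns $\si_k$ of $\bb Y^{(k)}$. Its other columns do not involve Tx-$k$, and they become distributed as the corresponding columns of $\bb Y(\bb G_M)$. So (L1) applies. It follows that $\rk\bb Y^{(k)}$ equals $|\de_k|$ plus the rank of the columns $\si_k\cup\inn_k$ of $\bb Y^{(k)}$.

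Third, the latter rank is at least $|\cA\cap\inn_k|+a_k$. Split each column of $\Delta$ in $\cA\cap\si_k$ into its $\bb Y_k$ part and its $\bb Y-\bb Y_k$ part, and expand by multilinearity. The component of $\Delta$ of degree $a_k$ in the coefficients of Tx-$k$ is nonzero. It is the sum of the determinants that take exactly $a_k$ columns from $\bb Y_k$, so one of these determinants is nonzero. Its $a_k$ columns from $\bb Y_k$ and its columns in $\cA\cap\inn_k$ are linearly independent, and all of them are columns of $\bb Y^{(k)}$.

The three observations give
\begin{align}
\rho\ge|\de_k|+|\cA\cap\inn_k|+a_k.
\end{align}
Summing over $k$ and using \eqref{eq:sums}, we find $K\rho\ge nd_0+(K-r)\rho$. Thus $\rho\ge nd_0/r$.

\emph{Step 2: The rank lost by dropping one antenna.}
Let $b_k=|\cA\cap\inn_k|-\rk_M(\cA\cap\inn_k)$. We claim that for every set $\cB$ of $M+1$ users,
\begin{align}
\sum_{k\in\cB}b_k\le\sum_{j\notin\cB}a_j.\label{eq:ba}
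\end{align}
Let $\beta$ denote the left side. Consider a channel $\bb G'$ with rows indexed by $\cB$. In every block, its columns in $\cB$ form the identity matrix and its other entries are indeterminates. Let $\Delta'$ be any $\rho\times\rho$ minor of $\bb Y(\bb G')$ with columns $\cA$.

Fix $k\in\cB$, and multiply all the indeterminates in row $k$ by $\epsilon$. At $\epsilon=0$, antenna $k$ hears only Tx-$k$, whose signal does not involve $\inn_k$. The columns $\cA\cap\inn_k$ are then seen by only $M$ antennas, so the columns $\cA$ have rank at most $\rho-b_k$. If a square polynomial matrix in $\epsilon$ has nullity at least $b_k$ at $\epsilon=0$, then its determinant is divisible by $\epsilon^{b_k}$: a change of basis independent of $\epsilon$ makes $b_k$ of its columns divisible by $\epsilon$. So every monomial of $\Delta'$ has degree at least $b_k$ in the indeterminates of row $k$. Different rows have different indeterminates, so every monomial of $\Delta'$ has total degree at least $\beta$.

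Now take a generic $\bb G$, and let $\bb G_\epsilon$ be obtained by multiplying its columns outside $\cB$ by $\epsilon$. Listing the columns in $\cB$ first, we have in each block
\begin{align}
\bb G_\epsilon=\bb G_\cB\big[\,\bb I\ \big|\ \epsilon\,\bb G_\cB^{-1}\bb G_{[K]\setminus\cB}\,\big].
\end{align}
By the Cauchy--Binet formula, $\Delta(\bb G_\epsilon)$ is a linear combination of minors $\Delta'$ evaluated at the matrix in brackets, with coefficients independent of $\epsilon$. It is therefore divisible by $\epsilon^\beta$. Hence every monomial of $\Delta$ has degree at least $\beta$ in the columns outside $\cB$, which proves \eqref{eq:ba}. Averaging \eqref{eq:ba} over $\cB$ gives
\begin{align}
\sum_kb_k\le\left(\frac K{M+1}-1\right)\rho.\label{eq:bsum}
\end{align}

\emph{Step 3: Counting the interference.}
By \eqref{eq:sums}, \eqref{eq:bsum} and Step 1,
\begin{align}
\sum_k\rk_M(\inn_k)\ge\sum_k\big(|\cA\cap\inn_k|-b_k\big)\ge\left(\frac{KM}{M+1}-r\right)\rho\ge\left(\frac{KM}{M+1}-r\right)\frac{nd_0}r,
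\end{align}
where the coefficient is again nonnegative. Summing (L2) over $k$ yields
\begin{align}
K\sT\ge nd_0\left(1+\frac K{r(M+1)}-\frac1M\right)=\frac{Knd_0}D.
\end{align}
Thus $nd_0/\sT\le D$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{DG} J. Dean and S. Ghemawat, ``MapReduce: Simplified data processing on large clusters,'' \emph{Commun. ACM}, vol. 51, no. 1, 2008.
\bibitem{LMYA} S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, ``A fundamental tradeoff between computation and communication in distributed computing,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 1, 2018.
\bibitem{LCW} F. Li, J. Chen, and Z. Wang, ``Wireless MapReduce distributed computing,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 10, 2019.
\bibitem{BWW} Y. Bi, M. Wigger, and Y. Wu, ``A new interference-alignment scheme for wireless MapReduce,'' arXiv:2210.06621, 2022.
\bibitem{BW} Y. Bi and M. Wigger, ``Necessity of cooperative transmissions for wireless MapReduce,'' arXiv:2601.11844, 2026.
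\bibitem{Jafar} S. A. Jafar, ``Blind interference alignment,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 6, no. 3, 2012.
\bibitem{GWJ} T. Gou, C. Wang, and S. A. Jafar, ``Aiming perfectly in the dark---Blind interference alignment through staggered antenna switching,'' \emph{IEEE Trans. Signal Process.}, vol. 59, no. 6, 2011.
\bibitem{LJ} Y. Lu and S. A. Jafar, ``Blind interference alignment for MapReduce: Exploiting side-information with reconfigurable antennas,'' arXiv:2404.09141, 2024.
\bibitem{YMA} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, 2018.
\bibitem{YSL} H. Yang, W. Shin, and J. Lee, ``Linear degrees of freedom for $K$-user MISO interference channels with blind interference alignment,'' arXiv:1602.03954, 2016.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Capacity of wireless networks within $o(\log(\mathrm{SNR}))$---the impact of relays, feedback, cooperation and full-duplex operation,'' arXiv:0802.0534, 2008.
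\bibitem{Han} T. S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol. 36, no. 2, 1978.
\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 3, 2011.
\end{thebibliography}
\end{document}
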